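\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\inner}[1]{\left\langle #1 \right\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title[Boundary Bubbles for Critical Anisotropic Equations]{A Sharp Half-Space Liouville Theorem for Sign-Changing Solutions of Critical Anisotropic $p$-Laplace Equations}
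\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the critical pseudo-$p$-Laplace equation has no non-trivial finite-energy solution in a coordinate half-space, for all $n\ge2$ and $1<p<n$, with no assumption on the sign or symmetry of the solution. The theorem extends to anisotropic operators whose normal exponent is the smallest one. This condition is sharp: for $n\ge5$, the operator with tangential exponent $p$ and normal exponent $r$ has half-space solutions if and only if $r>p$. We also obtain Pohozaev's non-existence theorem for sign-changing solutions, with or without Caffarelli-Kohn-Nirenberg weights, and a Struwe decomposition without boundary bubbles in boxes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $n\ge2$ and exponents $p_1,\dots,p_n>1$ with $\sum_i 1/p_i>1$. We write $p_-$ and $p_+$ for the smallest and the largest of them, and set
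\begin{equation}\label{eq:exponents}
p^\ast:=\frac{n}{\sum_i 1/p_i-1},\qquad \gamma_i:=\frac{p^\ast}{p_i}-1,\qquad \delta_\mu x:=(\mu^{\gamma_1}x_1,\dots,\mu^{\gamma_n}x_n).
\end{equation}
Note that $p^\ast>p_-$ and $p^\ast>n/(n-1)$. A Lagrangian $L\in C^1(\RR^n)$ is called \emph{admissible} if it is strictly convex, even in each variable, and satisfies
\begin{equation}\label{eq:homogeneity}
L(t^{1/p_1}\xi_1,\dots,t^{1/p_n}\xi_n)=tL(\xi)\qquad\text{for all }t>0,\ \xi\in\RR^n.
\end{equation}
For an open set $U\subseteq\RR^n$, let $\D(U)$ be the completion of $C_c^\infty(U)$ under the norm $\sum_i\norm{\partial_iu}_{L^{p_i}}$. We study the critical problem
\begin{equation}\label{eq:A}\tag{A}
\begin{cases}
-\Div\big(\nabla L(\nabla u)\big)=\abs{u}^{p^\ast-2}u&\text{in }U\\
u\in\D(U).
\end{cases}
\end{equation}
Its solutions are the critical points on $\D(U)$ of
\[
\phi(u):=E(u)-\frac1{p^\ast}\int\abs{u}^{p^\ast}\dd x,\qquad E(u):=\int L(\nabla u)\dd x.
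\]
The choice $L=\abs{\xi}^p/p$ gives the $p$-Laplacian. The choice $L=\sum_i\abs{\xi_i}^{p_i}/p_i$ gives the anisotropic operator $\sum_i\partial_i(\abs{\partial_iu}^{p_i-2}\partial_iu)$, known as the \emph{pseudo-$p$-Laplacian} when all the exponents equal $p$.

A Palais-Smale sequence in a bounded domain may concentrate at the boundary. The resulting ``boundary bubbles'' are governed by the problem in the half-space $\HH:=\set{x_n>0}$,
\begin{equation}\label{eq:B}\tag{B}
\begin{cases}
-\Div\big(\nabla L(\nabla u)\big)=\abs{u}^{p^\ast-2}u&\text{in }\HH\\
u\in\D(\HH).
\end{cases}
\end{equation}
For the Laplacian, \eqref{eq:B} has only the trivial solution, by unique continuation. For degenerate operators in dimension $n\ge3$ that tool is missing. This is why sign-changing half-space solutions remain in Chernysh's decomposition \cite{Chernysh} for the weighted $p$-Laplacian.

We distinguish the cases $p_n=p_-$ and $p_n>p_-$. Writing $\xi=(\xi',\xi_n)$, we say that $L$ \emph{splits} if
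\[
L(\xi)=G(\xi')+\frac{\abs{\xi_n}^{p_n}}{p_n}
\]
for some function $G$. In the first case, we have the following Liouville theorem.

\begin{thm}\label{thm:Liouville}
Let $L$ be admissible. Assume that $L$ splits and that $p_n=p_-$. Then \eqref{eq:B} has only the trivial solution. The same is true of \eqref{eq:A} in $U=V\times(0,\infty)$, for every open set $V\subseteq\RR^{n-1}$.
\end{thm}

This covers the pseudo-$p$-Laplacian for all $n\ge2$ and $1<p<n$. In the second case the conclusion can fail, however small the gap between the exponents.

\begin{thm}\label{thm:existence}
Let $n\ge4$, $p_1=p_2$ and $p_3=p_4$. Let $L$ be admissible and invariant under the rotations of $(\xi_1,\xi_2)$ and under those of $(\xi_3,\xi_4)$. If $p_n>p_1$, then \eqref{eq:B} has a sequence of sign-changing solutions $(u_N)$ with $E(u_N)\to\infty$. Each $u_N$ vanishes outside a slab $\set{1\le x_n\le \ell_N}$ and solves \eqref{eq:A} in the whole of $\RR^n$.
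\end{thm}

Together, the two theorems locate the threshold exactly.

\begin{cor}\label{cor:threshold}
Let $n\ge5$, and let $p,r>1$ satisfy $(n-1)/p+1/r>1$. For $L(\xi)=\abs{\xi'}^p/p+\abs{\xi_n}^r/r$, problem \eqref{eq:B} has a non-trivial solution if and only if $r>p$.
\end{cor}

We next give two results in bounded domains. For the first, we also allow Caffarelli-Kohn-Nirenberg weights. When all the exponents equal $p$, and
\[
a<\frac{n-p}{p},\qquad a\le b<a+1,\qquad q:=\frac{np}{n-p(1+a-b)},
\]
we consider
\begin{equation}\label{eq:C}\tag{C}
\begin{cases}
-\Div\big(\abs{x}^{-ap}\nabla L(\nabla u)\big)=\abs{x}^{-bq}\abs{u}^{q-2}u&\text{in }\Om\\
u\in\D_a(\Om),
\end{cases}
\end{equation}
where $\D_a(\Om)$ is the completion of $C_c^\infty(\Om)$ under the norm $\Vert\abs{x}^{-a}\nabla u\Vert_{L^p}$.

Suppose that $p_+<p^\ast$, so that every $\gamma_i$ is positive; this is automatic for equal exponents. A bounded domain $\Om\ni0$ is called \emph{strictly star-shaped} if there is $c>0$ such that
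\begin{equation}\label{eq:star}
\delta_{1/(1+t)}\Om+B(0,ct)\subseteq\Om\qquad\text{for all small }t>0.
\end{equation}
This holds for $C^1$ domains whose outer normal $\nu$ satisfies $\sum_i\gamma_ix_i\nu_i>0$ on $\partial\Om$, and in particular for balls centered at the origin. For equal exponents, it holds for all bounded convex domains containing the origin.

\begin{thm}\label{thm:Pohozaev}
Let $L$ be as in Theorem \ref{thm:Liouville}, assume $p_+<p^\ast$, and let $\Om$ be strictly star-shaped. Then \eqref{eq:A} has only the trivial solution in $\Om$. If all the exponents are equal, the same is true of \eqref{eq:C}.
\end{thm}

After a permutation of the coordinates, Theorem \ref{thm:Pohozaev} applies to $\sum_i\partial_i(\abs{\partial_iu}^{p_i-2}\partial_iu)$ for \emph{every} choice of exponents with $p_+<p^\ast$. It concerns all weak solutions, of any sign.

\begin{thm}\label{thm:Struwe}
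Let $1<p<n$ and $L=\sum_i\abs{\xi_i}^p/p$, and let $\Om$ be a product of $n$ bounded open intervals. Let $(u_\alpha)$ be a sequence in $\D(\Om)$ such that $\phi(u_\alpha)$ is bounded and $\phi'(u_\alpha)\to0$ in the dual of $\D(\Om)$. Then, up to a subsequence, there exist
\begin{enumerate}[label=(\arabic*)]
\item a solution $v_0$ of \eqref{eq:A} in $\Om$;
\item non-trivial solutions $v_1,\dots,v_k$ of \eqref{eq:A} in $\RR^n$, where $k\ge0$, together with points $x_\alpha^{(j)}\in\Om$ and scales $\lambda_\alpha^{(j)}\to0$ satisfying $\operatorname{dist}(x_\alpha^{(j)},\partial\Om)/\lambda_\alpha^{(j)}\to\infty$,
\end{enumerate}
such that, as $\alpha\to\infty$,
\begin{gather*}
u_\alpha-v_0-\sum_{j=1}^k\big(\lambda_\alpha^{(j)}\big)^{-\frac{n-p}{p}}v_j\bigg(\frac{\cdot-x_\alpha^{(j)}}{\lambda_\alpha^{(j)}}\bigg)\to0\quad\text{in }\D(\RR^n),\\
E(u_\alpha)\to\sum_{j=0}^kE(v_j),\qquad \phi(u_\alpha)\to\sum_{j=0}^k\phi(v_j).
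\end{gather*}
\end{thm}

\begin{rem}
We do not settle \eqref{eq:B} for the isotropic $p$-Laplacian with $p\ne2$ and $n\ge3$, whose Lagrangian does not split. Theorem \ref{thm:existence} does show that the Liouville property conjectured for it cannot be stable. Indeed, for $n\ge5$, $1<p<n$ and $r>p$ close to $p$, the theorem applies to
\[
L_r(\xi)=\frac1p\Big(\abs{\xi'}^2+\abs{\xi_n}^{2r/p}\Big)^{p/2},
\]
and $L_r\to\abs{\xi}^p/p$ as $r\searrow p$. Nor do we treat the pseudo-$p$-Laplacian in half-spaces oblique to the axes, which is why Theorem \ref{thm:Struwe} is stated for boxes.
\end{rem}

Let us describe the main idea, with $r=p_n$. On the hyperplane $\set{x_n=y}$, consider
\[
I=\int\abs{u}^r,\qquad J=\int\abs{\partial_nu}^{r-2}\partial_nu\;u,\qquad A=\int\abs{\partial_nu}^r.
\]
When $L$ splits and $r=p_-$, translation invariance gives $J'\ge rA$ up to lower-order terms. Two applications of H\"older's inequality give $I'J\le rAI$, with the \emph{same} constant $r$. Hence the frequency $J/I$ is almost increasing, whereas it must be infinite where the support of $u$ begins. The argument involves neither linearization nor second derivatives of $u$.

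For Theorem \ref{thm:existence}, we construct entire solutions that oscillate rapidly in the angle of $(x_1,x_2)$. The oscillation forces decay of arbitrarily high order in these two variables. For small solutions, diffusion in $x_n$ is slower than in $(x_1,x_2)$, and sufficiently fast decay then confines the support to a slab.

\subsection{Historical Context}
Struwe's decomposition \cite{Struwe} for the Laplacian has no boundary bubbles because of the non-existence theorems of Pohozaev \cite{Pohozaev} and Esteban-Lions \cite{EstebanLions}. For the $p$-Laplacian and non-negative solutions, the corresponding results are due to Guedda-V\'eron \cite{GueddaVeron} in star-shaped domains and to Mercuri-Willem \cite{MercuriWillem} in the half-space. The sign-changing half-space statement was conjectured by Farina-Mercuri-Willem \cite{FMW}. Mercuri recently proved it in the plane \cite{Mercuri1} and for axially symmetric solutions \cite{Mercuri2}, together with Pohozaev's and Struwe's theorems in those settings. His quasiconformal methods are two-dimensional. We know of no earlier result that excludes all sign-changing half-space solutions for a $p$-homogeneous local operator with $p\neq2$ in dimension $n\ge3$.

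For the operator $\sum_i\partial_i(\abs{\partial_iu}^{p_i-2}\partial_iu)$, a Struwe-type decomposition was obtained by El Hamidi-V\'etois \cite{ElHamidiVetois}. Anisotropic star-shapedness was introduced by Fragal\`a-Gazzola-Kawohl \cite{FGK}. They proved non-existence of non-negative solutions under additional hypotheses related to regularity; see also \cite{FGL}. The closest result to Theorem \ref{thm:existence} is due to V\'etois \cite{Vetois}, who showed that entire solutions vanish outside a slab when $\frac{n-1}{n}p^\ast<p_+<p^\ast$. That condition requires a definite gap between the exponents.

Frequency functions and logarithmic convexity are classical for linear equations; see Agmon-Nirenberg \cite{AgmonNirenberg} and Garofalo-Lin \cite{GarofaloLin}. A related use of H\"older's inequality gives the monotonicity of Rayleigh quotients along doubly nonlinear flows in Hynd-Lindgren \cite{HyndLindgren}. The use of equivariance with infinite orbits to produce sign-changing entire solutions follows Clapp \cite{Clapp} and Clapp-L\'opez R\'ios \cite{ClappRios}. The iteration that bounds the support is an energy method in the sense of \cite{ADS}.

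\subsection{Paper structure}
In \S2 we collect what we need about the energy space and Palais-Smale sequences. In \S3 we derive identities on horizontal slices and prove the unique continuation principle. Theorems \ref{thm:Liouville}, \ref{thm:Pohozaev} and \ref{thm:Struwe} are proved in \S4, and Theorem \ref{thm:existence} in \S5.

\section{Anisotropic Sobolev Spaces and Palais-Smale Sequences}

Throughout, $L$ is admissible, $s':=s/(s-1)$ for an exponent $s>1$, and functions in $\D(U)$ are extended by zero. By evenness and strict convexity, $L>0$ away from the origin and $\xi_i\partial_iL\ge0$. Differentiating \eqref{eq:homogeneity} gives $\sum_i\xi_i\partial_iL/p_i=L$. Therefore,
\begin{equation}\label{eq:structure}
\frac1C\sum_i\abs{\xi_i}^{p_i}\le L\le C\sum_i\abs{\xi_i}^{p_i},\qquad \abs{\partial_iL}\le CL^{1/p_i'},\qquad p_-L\le\xi\cdot\nabla L\le p_+L.
\end{equation}
Troisi's inequality \cite{Troisi} states that $\norm{u}_{L^{p^\ast}}\le C\prod_i\norm{\partial_iu}_{L^{p_i}}^{1/n}$ for $u\in C_c^\infty(\RR^n)$. It yields
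\begin{equation}\label{eq:Sobolev}
\int\abs{u}^{p^\ast}\dd x\le CE(u)^{1+\kappa}\qquad\text{for }u\in\D(\RR^n),\quad\text{where }\kappa:=p^\ast/n.
\end{equation}
Every $u\in L^{p^\ast}(\RR^n)$ with $\partial_iu\in L^{p_i}(\RR^n)$ for all $i$ belongs to $\D(\RR^n)$. To see this, replace $u$ by $\operatorname{sgn}(u)\min\set{(\abs{u}-\eps)_+,1/\eps}$, which lies in every Lebesgue space, then cut off and mollify. If $u$ vanishes on $\set{x_n<1}$, the same procedure shows that $u\in\D(\HH)$.

A non-trivial solution of \eqref{eq:A} satisfies $E(u)\le\int\abs{u}^{p^\ast}$, by \eqref{eq:structure}. Hence, by \eqref{eq:Sobolev},
\begin{equation}\label{eq:gap}
\int\abs{u}^{p^\ast}\dd x\ge E(u)\ge c_0>0,
\end{equation}
where $c_0$ depends only on $L$. Finally, since $\sum_i\gamma_i=p^\ast$, the rescaling
\[
\tau_\mu u:=\mu\,u\circ\delta_\mu\qquad(\mu>0)
\]
preserves $E$, $\phi$, and the norms of $\D(\RR^n)$ and $L^{p^\ast}(\RR^n)$.

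\subsection{Boundedness of Solutions}
To treat \eqref{eq:A} and \eqref{eq:C} together, we write both as
\[
-\Div\big(\omega\nabla L(\nabla u)\big)=\varpi f(u),\qquad f(u):=\abs{u}^{q-2}u.
\]
For \eqref{eq:A}, we have $\omega=\varpi=1$ and $q=p^\ast$. For \eqref{eq:C}, we have $\omega=\abs{x}^{-ap}$ and $\varpi=\abs{x}^{-bq}$, and $\D$ stands for $\D_a$. In both cases we put $E(u)=\int\omega L(\nabla u)$ and $\phi(u)=E(u)-\frac1q\int\varpi\abs{u}^q$. Then $q>p_-$ and
\begin{equation}\label{eq:SobolevWeighted}
\int\varpi\abs{u}^q\dd x\le CE(u)^{1+\kappa}.
\end{equation}
In the weighted case this is the inequality of Caffarelli-Kohn-Nirenberg \cite{CKN}, with $\kappa=q/p-1$.

We shall twice use the following elementary fact: if $0\le Y_{j+1}\le C^{j+1}Y_j^{1+\eps}$ for some $\eps>0$, and $Y_0$ is small enough in terms of $C$ and $\eps$, then $Y_j\to0$.

\begin{lem}\label{lem:bounded}
Every solution of \eqref{eq:A} or \eqref{eq:C} is bounded.
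\end{lem}

\begin{proof}
Given $M>0$, let $k_j:=M(2-2^{-j})$ and $Y_j:=\int\varpi(u-k_j)_+^q$. On $\set{u>k_{j+1}}$ we have $u\le2^{j+2}(u-k_j)$. Testing the equation with $(u-k_{j+1})_+$ gives
\[
E\big((u-k_{j+1})_+\big)\le\int_{\set{u>k_{j+1}}}\varpi u^q\dd x\le2^{(j+2)q}Y_j.
\]
By \eqref{eq:SobolevWeighted}, $Y_{j+1}\le C^{j+1}Y_j^{1+\kappa}$ with $C$ independent of $M$. Since $Y_0\to0$ as $M\to\infty$, we get $u\le2M$ for large $M$. The same applies to $-u$.
\end{proof}

\subsection{Concentration and Convergence of the Gradients}
There are no weights in this subsection. The next two lemmas are anisotropic forms of standard facts; compare \cite{Solimini} and \cite{MercuriWillem}.

\begin{lem}\label{lem:concentration}
For each $M>0$ there is $c>0$ with the following property. If $u\in\D(\RR^n)$ satisfies $E(u)\le M$ and $\int\abs{u}^{p^\ast}\ge1/M$, then $\int_Q\abs{\tau_\mu u}\ge c$ for some $\mu>0$ and some unit cube $Q$.
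\end{lem}

\begin{proof}
For $l\in\mathbb{Z}$, put $w_l:=\min\set{(\abs{u}-2^l)_+,2^l}$ and $m_l:=\int w_l^{p^\ast}$. Then $\sum_lE(w_l)=E(u)$, and $w_l\ge\abs{u}/4$ on $\set{2^{l+1}<\abs{u}\le2^{l+2}}$. By \eqref{eq:Sobolev},
\[
\frac1M\le4^{p^\ast}\sum_lm_l\le C\big(\sup_lm_l\big)^{\frac{\kappa}{1+\kappa}}E(u).
\]
Thus $m_l\ge c$ for some $l$. Replacing $u$ by $\tau_{2^{-l}}u$, we may assume $l=0$.

Now $w:=w_0$ satisfies $0\le w\le1$ and $\abs{\set{w>0}}\le C$. Hence $\norm{w}_{W^{1,1}(\RR^n)}\le C$ and $\int w^{1+1/n}\ge m_0\ge c$. On every unit cube $Q$,
\[
\int_Qw^{1+1/n}\dd x\le\norm{w}_{L^1(Q)}^{1/n}\norm{w}_{L^{n/(n-1)}(Q)}\le C\norm{w}_{L^1(Q)}^{1/n}\norm{w}_{W^{1,1}(Q)}.
\]
Summing over a tiling of $\RR^n$ bounds $\sup_Q\norm{w}_{L^1(Q)}$ from below. Since $w\le\abs{u}$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:gradients}
Let $v_\alpha\rightharpoonup v$ in $\D(\RR^n)$ and let $U$ be open. Assume that $\phi'(v_\alpha)\to0$ in the dual of $\D(B)$ for every ball $B\Subset U$. Then, up to a subsequence, $v_\alpha\to v$ and $\nabla v_\alpha\to\nabla v$ almost everywhere in $U$. Moreover, $\inner{\phi'(v),h}=0$ for all $h\in\D(U)$.
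\end{lem}

\begin{proof}
By Rellich's theorem, we may assume that $v_\alpha\to v$ almost everywhere. Let $w_\alpha$ be the truncation of $v_\alpha-v$ at the levels $\pm1$, and let $0\le\rho\in C_c^\infty(B)$. Then $w_\alpha\to0$ in $L^s(B)$ for all $s<\infty$, and $\partial_iw_\alpha\rightharpoonup0$ in $L^{p_i}(B)$. Since $\inner{\phi'(v_\alpha),\rho w_\alpha}\to0$, it follows that
\[
\int_{\set{\abs{v_\alpha-v}<1}}\rho\,\big(\nabla L(\nabla v_\alpha)-\nabla L(\nabla v)\big)\cdot(\nabla v_\alpha-\nabla v)\dd x\to0.
\]
The integrand is non-negative, so along a subsequence it tends to zero almost everywhere. Strict convexity then forces $\nabla v_\alpha\to\nabla v$ almost everywhere on $\set{\rho>0}$, and a diagonal argument covers $U$. Consequently $\partial_iL(\nabla v_\alpha)\rightharpoonup\partial_iL(\nabla v)$ in $L^{p_i'}(U)$, and likewise for $f(v_\alpha)$. This gives the last claim.
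\end{proof}

By \eqref{eq:homogeneity} and uniform continuity on compact sets, for each $\eps>0$ we have
\[
\abs{L(\xi+\zeta)-L(\xi)}+\sum_i\abs{\partial_iL(\xi+\zeta)-\partial_iL(\xi)}^{p_i'}\le\eps L(\xi)+C_\eps L(\zeta).
\]
The analogous bound holds for $\abs{u}^{p^\ast}$. In particular, $E$, $\phi$ and $\phi'$ are uniformly continuous on bounded sets. The argument of Br\'ezis-Lieb \cite{BrezisLieb} also applies. If $(v_\alpha)$ is bounded in $\D(\RR^n)$ and $(v_\alpha,\nabla v_\alpha)\to(v,\nabla v)$ almost everywhere, it gives
\begin{equation}\label{eq:BL}
\Phi(v_\alpha)-\Phi(v_\alpha-v)\to\Phi(v)\qquad\text{for }\Phi=E,\ \phi,\ \phi',
\end{equation}
where for $\phi'$ the convergence is strong in the dual of $\D(\RR^n)$.

\section{Energy on Slices and Unique Continuation}

In this section $L$ splits and $r:=p_n=p_-$. We work in one of two settings.
\begin{enumerate}[label=(S\arabic*)]
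\item\label{S1} The function $u$ solves \eqref{eq:A} in $U=V\times(0,\infty)$. We put $(y_-,y_+):=(0,\infty)$.
\item\label{S2} The function $u$ solves \eqref{eq:A} or \eqref{eq:C} in a bounded domain $U=\Om\ni0$. We put $y_+:=0$ and fix $y_-<\inf_\Om x_n$.
\end{enumerate}
If $[y_0,y_1]\subset[y_-,y_+)$, then $U\cap\set{y_0\le x_n\le y_1}$ lies in a vertical cylinder of the same height on which the weights, their reciprocals and their derivatives are bounded. Also, $u\in L^r$ on this slab. In \ref{S1} this follows from Poincar\'e's inequality in $x_n$, and in \ref{S2} from H\"older's inequality. For the same reasons, multiplication by $\psi(x_n)$ maps $\D(U)$ into itself for every $\psi\in C_c^\infty(y_-,y_+)$.

For almost every $y\in(y_-,y_+)$, we define the following integrals over the hyperplane $\set{x_n=y}$:
\begin{gather*}
I:=\int\omega\abs{u}^r,\qquad J:=\int\omega\abs{\partial_nu}^{r-2}\partial_nu\;u,\qquad A:=\int\omega\abs{\partial_nu}^r,\\
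W:=\int\omega\,\nabla L(\nabla u)\cdot\nabla u,\qquad P:=\int\varpi\abs{u}^q,\\
H:=A-\int\omega L(\nabla u)+\frac Pq,\qquad K:=\int\Big(\partial_n\omega\,L(\nabla u)-\partial_n\varpi\,\frac{\abs{u}^q}{q}\Big).
\end{gather*}
Testing the equation with $\psi(x_n)u$ shows that
\begin{equation}\label{eq:Jprime}
J'=W-P\qquad\text{in the sense of distributions on }(y_-,y_+).
\end{equation}
Since $r=p_-$, \eqref{eq:structure} gives $W\ge r\int\omega L(\nabla u)$. By the definition of $H$, it follows that
\begin{equation}\label{eq:W}
W\ge rA-rH.
\end{equation}
We also have $W\ge A$.

\subsection{Inner Variations}
The function $H$ is the Hamiltonian of the equation, with $x_n$ as time. We shall obtain its conservation law from inner variations, so that no regularity theory is needed. Fix $\chi\in C_c^\infty(y_-,y_+)$ and, for small $\abs{s}$, let
\[
\Theta_s(x):=(x',x_n+s\chi(x_n)),\qquad g(\lambda,s):=\phi(\lambda\,u\circ\Theta_s).
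\]
Here $\phi$ is evaluated on $\RR^n$.

\begin{lem}\label{lem:variation}
The function $g$ is $C^1$ near $(1,0)$, with
\begin{equation}\label{eq:gprime}
\partial_\lambda g(1,0)=0,\qquad\partial_sg(1,0)=\int(\chi'H-\chi K)\dd y.
\end{equation}
Moreover, every $w\in\D(U)$ satisfies
\begin{equation}\label{eq:almostmin}
\phi(w)-\phi(u)\ge-\int\varpi\,\big(f(w)-f(u)\big)(w-u)\dd x.
\end{equation}
\end{lem}

\begin{proof}
Let $j_s:=(\det D\Theta_s)\circ\Theta_s^{-1}$, so that $j_0=1$ and $\partial_sj_s\vert_{s=0}=\chi'(x_n)$. A change of variables gives
\[
g(\lambda,s)=\int\Big[(\omega\circ\Theta_s^{-1})\,L(\lambda\nabla_{x'}u,\lambda j_s\partial_nu)-(\varpi\circ\Theta_s^{-1})\,\frac{\lambda^q\abs{u}^q}{q}\Big]\frac{\dd x}{j_s}.
\]
In the weighted case, $\Theta_s$ is the identity near $\set{x_n=0}$. By \eqref{eq:structure}, we may therefore differentiate under the integral sign. This gives the formula for $\partial_sg(1,0)$, while $\partial_\lambda g(1,0)=\inner{\phi'(u),u}=0$.

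By convexity of $L$ and the equation, $E(w)-E(u)\ge\int\varpi f(u)(w-u)$. By convexity of $\abs{\cdot}^q$, we have $(\abs{w}^q-\abs{u}^q)/q\le f(w)(w-u)$. These two inequalities give \eqref{eq:almostmin}.
\end{proof}

\subsection{The Frequency Function}

\begin{prop}\label{prop:UC}
In either setting, suppose that $H(y)=-\int_{y_-}^yK$ for almost every $y\in(y_-,y_+)$. Then $u=0$ almost everywhere on $\set{x_n<y_+}$.
\end{prop}

\begin{proof}
Let $y_0\ge y_-$ be the supremum of those $y$ for which $u=0$ almost everywhere on $\set{x_n<y}$. Suppose, for a contradiction, that $y_0<y_+$. We work on a short interval $(y_0,y_1)$ with $y_1<y_+$, and put
\[
M(y):=\int_{y_0}^yW.
\]
Integrating $\partial_nu$ along vertical lines, and using $A\le W$, gives
\begin{equation}\label{eq:Poincare}
I(y)\le C(y-y_0)^{r-1}M(y).
\end{equation}
Since $M$ is non-decreasing, the definition of $y_0$ then forces $M>0$ on $(y_0,y_1)$. As $u$ is bounded and $q>r$, we also have
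\begin{equation}\label{eq:P}
P\le CI\le CM,\qquad\int_{y_0}^yP\le C(y-y_0)^rM(y).
\end{equation}
The function $I$ is absolutely continuous. By \eqref{eq:Jprime}, $J$ has an absolutely continuous representative on $[y_0,y_1]$. H\"older's inequality gives, almost everywhere,
\begin{equation}\label{eq:Holder}
\abs{J}\le A^{1/r'}I^{1/r},\qquad I'\le rA^{1/r}I^{1/r'}+CI.
\end{equation}
The first of these and \eqref{eq:Poincare} show that $\int_{y_0}^y\abs{J}\le C(y-y_0)M(y)=o(y-y_0)$. Hence $J(y_0)=0$, and so $J(y)=M(y)-\int_{y_0}^yP$. After shrinking the interval, \eqref{eq:P} yields
\[
0<M/2\le J\le M\qquad\text{on }(y_0,y_1).
\]
Next, $K$ vanishes below $y_0$, and $\abs{K}\le C(W+P)$ on $(y_0,y_1)$. The hypothesis therefore gives $\abs{H}\le CM$. Combining this with \eqref{eq:Jprime}, \eqref{eq:W} and \eqref{eq:P}, we find
\[
J'\ge rA-CJ.
\]
On the other hand, \eqref{eq:Holder} gives $I'J\le rAI+CIJ$. The terms $rAI$ now cancel:
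\[
\Big(\frac IJ\Big)'=\frac{I'J-IJ'}{J^2}\le C\,\frac IJ\qquad\text{almost everywhere on }(y_0,y_1).
\]
Thus $e^{-Cy}I/J$ is non-negative and non-increasing. By \eqref{eq:Poincare}, it tends to $0$ as $y\searrow y_0$. Hence $I\equiv0$ on $(y_0,y_1)$, contrary to the definition of $y_0$.
\end{proof}

\section{The Proofs When $p_n=p_-$}

\subsection{Proof of Theorem \ref{thm:Liouville}}
We are in setting \ref{S1}, where $K=0$. Let $\chi\in C_c^\infty(0,\infty)$. For small $s$ of either sign, $u_s:=u\circ\Theta_s$ belongs to $\D(U)$. It agrees with $u$ outside a fixed slab $\Sigma$, and
\[
\norm{u_s-u}_{L^r(\Sigma)}\le C\abs{s}\norm{\partial_nu}_{L^r}.
\]
By Lemma \ref{lem:bounded}, the functions $u_s$ take values in a fixed bounded interval, on which $\abs{f(t)}^{r'}\le C\abs{t}^r$. Since $u_s\to u$ in $L^r(\Sigma)$, it follows that $f(u_s)\to f(u)$ in $L^{r'}(\Sigma)$.

By \eqref{eq:almostmin}, we get $g(1,s)-g(1,0)\ge-o(\abs{s})$, and so $\partial_sg(1,0)=0$. As $\chi$ is arbitrary, \eqref{eq:gprime} shows that $H$ is constant on $(0,\infty)$. But $H\in L^1(0,\infty)$, so $H=0$. Proposition \ref{prop:UC} now gives $u=0$. \qed

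\subsection{Proof of Theorem \ref{thm:Pohozaev}}
We are in setting \ref{S2}. The map $\Theta_s$ no longer preserves the domain. We compensate by composing it with a dilation, which costs nothing to first order because the exponent is critical. Fix $\chi\in C_c^\infty(y_-,0)$.\\

\noindent\textbf{Step 1}. Let $\eps$ be a real number with $\abs{\eps}\norm{\chi}_{L^\infty}<c$, where $c$ is the constant in \eqref{eq:star}. For small $t\ge0$, put
\[
\Psi_t:=\Theta_{\eps t}\circ\delta_{1+t},\qquad u_t:=u\circ\Psi_t.
\]
For $t>0$ the map $\delta_{1/(1+t)}$ is a contraction, so
\[
\Psi_t^{-1}(\Om)\subseteq\delta_{1/(1+t)}\Om+B(0,ct)\subseteq\Om.
\]
Hence $u_t\in\D(\Om)$.

There is $\sigma>0$ such that $\phi(\mu^\sigma w\circ\delta_\mu)=\phi(w)$ for all $w$ and all $\mu>0$. For \eqref{eq:A} we take $\sigma=1$. For \eqref{eq:C}, the dilations $\delta_\mu$ are isotropic, and $\phi$ is invariant under $w\mapsto\lambda^\gamma w(\lambda\,\cdot)$, where
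\[
\gamma:=\frac np-1-a=\frac{n-bq}{q}>0.
\]
By Lemma \ref{lem:variation}, it follows that
\begin{equation}\label{eq:expansion}
\phi(u_t)=g\big((1+t)^{-\sigma},\eps t\big)=\phi(u)+\eps t\int(\chi'H-\chi K)\dd y+o(t).
\end{equation}

\noindent\textbf{Step 2}. We claim that
\begin{equation}\label{eq:remainder}
\int\varpi\abs{f(u_t)-f(u)}\abs{u_t-u}\dd x=o(t).
\end{equation}
Let $k:=\abs{x}\abs{\nabla u}$. Then $\int\varpi k\le C\norm{u}_{\D(\Om)}$. Without weights this is clear, since $\Om$ is bounded. With weights it follows from H\"older's inequality, because $\abs{x}^{1+a-bq}\in L^{p'}(\Om)$. Indeed,
\[
\frac{n}{p'}+1+a-bq=\gamma(q-1)>0.
\]
Since $\chi$ vanishes near $0$, we have $\abs{\partial_t\Psi_t(x)}\le C\abs{\Psi_t(x)}$. Thus, first for smooth functions and then by density,
\[
\frac{\abs{u_t-u}}{t}\le Ck_t,\qquad\text{where }k_t:=\frac1t\int_0^tk\circ\Psi_s\dd s.
\]
As $s\to0$, both $\det D\Psi_s$ and $(\varpi\circ\Psi_s)/\varpi$ tend to $1$ uniformly. Hence $k_t\to k$ in $L^1(\varpi\dd x)$. In particular, $u_t\to u$ in measure. So $f(u_t)-f(u)$ tends to zero in measure, and it is uniformly bounded by Lemma \ref{lem:bounded}. Dominated convergence now gives \eqref{eq:remainder}.\\

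\noindent\textbf{Step 3}. By \eqref{eq:almostmin}, \eqref{eq:expansion} and \eqref{eq:remainder}, we have $\eps\int(\chi'H-\chi K)\ge0$. Since $\eps$ may have either sign, the integral vanishes. Therefore $H'=-K$ on $(y_-,0)$. As $H=0$ near $y_-$, Proposition \ref{prop:UC} gives $u=0$ on $\set{x_n<0}$. The hypotheses are invariant under $x_n\mapsto-x_n$, so $u$ also vanishes on $\set{x_n>0}$. \qed

\subsection{Proof of Theorem \ref{thm:Struwe}}
We follow the iteration scheme of \cite{Struwe,MercuriWillem,Chernysh}. Theorem \ref{thm:Liouville} enters in Step 3.\\

\noindent\textbf{Step 1}. Since $p^\ast\phi(u)-\inner{\phi'(u),u}=(p^\ast-p)E(u)$, the sequence $(u_\alpha)$ is bounded. By Lemma \ref{lem:gradients}, a subsequence converges weakly to a solution $v_0$ in $\Om$, and the functions and their gradients converge almost everywhere. By \eqref{eq:BL}, $w_\alpha:=u_\alpha-v_0$ is a Palais-Smale sequence in $\D(\Om)$ with $w_\alpha\rightharpoonup0$. Moreover, $\Phi(w_\alpha)=\Phi(u_\alpha)-\Phi(v_0)+o(1)$ for $\Phi=E,\phi$.\\

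\noindent\textbf{Step 2}. If $w_\alpha\to0$ in $L^{p^\ast}$, then $\inner{\phi'(w_\alpha),w_\alpha}\to0$ gives $E(w_\alpha)\to0$, and we stop. Otherwise, by Lemma \ref{lem:concentration} and Rellich's theorem, there are points $x_\alpha$ and scales $\lambda_\alpha$ such that, along a subsequence,
\[
\tilde w_\alpha:=\lambda_\alpha^{\frac{n-p}{p}}w_\alpha(x_\alpha+\lambda_\alpha\,\cdot)\rightharpoonup v\ne0\qquad\text{in }\D(\RR^n).
\]
The boxes $\Om_\alpha:=(\Om-x_\alpha)/\lambda_\alpha$ must then meet a fixed ball in sets whose measure is bounded below. So $(\lambda_\alpha)$ and $(x_\alpha)$ are bounded. Since $w_\alpha\rightharpoonup0$ and $v\neq0$, we must have $\lambda_\alpha\to0$.\\

\noindent\textbf{Step 3}. The box $\Om_\alpha$ is a product of intervals whose lengths tend to infinity. Along a subsequence, each endpoint either converges or tends to infinity. Moving $x_\alpha$ by $O(\lambda_\alpha)$, which only translates $v$, we may assume that every convergent endpoint is equal to $0$.

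There is then a product $U$ of lines and open half-lines such that $\Om_\alpha\subseteq U$ and every compact subset of $U$ lies in $\Om_\alpha$ for large $\alpha$. The subspace $\D(U)$ is weakly closed, so $v\in\D(U)$. By Lemma \ref{lem:gradients}, $v$ solves \eqref{eq:A} in $U$.

If $U\ne\RR^n$, a permutation and a reflection of the coordinates bring $U$ to the form $V\times(0,\infty)$ without changing $L$. Theorem \ref{thm:Liouville} would then give $v=0$. Hence $U=\RR^n$, which means that $x_\alpha\in\Om$ for large $\alpha$ and $\operatorname{dist}(x_\alpha,\partial\Om)/\lambda_\alpha\to\infty$.\\

\noindent\textbf{Step 4}. Choose $\psi_\alpha\in C_c^\infty(\Om_\alpha)$ with $\psi_\alpha\to v$ in $\D(\RR^n)$. By Lemma \ref{lem:gradients}, \eqref{eq:BL} and uniform continuity,
\[
w_\alpha-\lambda_\alpha^{-\frac{n-p}{p}}\psi_\alpha\Big(\frac{\cdot-x_\alpha}{\lambda_\alpha}\Big)
\]
is a Palais-Smale sequence in $\D(\Om)$. It converges weakly to zero because $\lambda_\alpha\to0$. Compared with $w_\alpha$, its values of $E$ and $\phi$ are lower by $E(v)+o(1)$ and $\phi(v)+o(1)$, respectively. We return to Step 2 with this sequence. By \eqref{eq:gap}, the process stops after finitely many rounds, which proves the theorem. \qed

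\section{The Proof When $p_n>p_-$}

We now prove Theorem \ref{thm:existence}. Write $p:=p_1$ and $r:=p_n>p$. We write points as $x=(z_1,z_2,x'')\in\CC\times\CC\times\RR^{n-4}$. For an integer $N\ge1$, let $\Gamma_N$ be the compact group of maps
\[
g(z_1,z_2,x'')=\big(e^{i\theta}e^{ik\pi/N}z_1,\;e^{i\theta}z_2,\;x''\big),\qquad\theta\in\RR,\ k\in\mathbb{Z}.
\]
The rule $\operatorname{sgn}(g):=(-1)^k$ defines a character of $\Gamma_N$. Put
\[
X_N:=\set{u\in\D(\RR^n):u\circ g=\operatorname{sgn}(g)\,u\text{ for all }g\in\Gamma_N}.
\]
This closed subspace contains the product of $\operatorname{Re}\big((z_1\overline{z_2})^N\big)$ with any radial cutoff function. All of its non-zero elements change sign.\\

\noindent\textbf{Step 1}. We construct a bounded sequence in $X_N$, bounded away from zero in $L^{p^\ast}$, along which $\phi'\to0$.

Let $S_tu(x):=u(t^{1/p_1}x_1,\dots,t^{1/p_n}x_n)$ and $m:=\sum_i1/p_i$. The map $S_t$ preserves $X_N$. It multiplies $E$ by $t^{1-m}$ and $\int\abs{u}^{p^\ast}$ by $t^{-m}$. By \eqref{eq:Sobolev},
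\[
c_N:=\inf\set{E(u):u\in X_N,\ \norm{u}_{L^{p^\ast}}=1}>0.
\]
Since $(m-1)(1+\kappa)=m$, scaling shows that the functional
\[
E(u)-c_N\Big(\int\abs{u}^{p^\ast}\dd x\Big)^{\frac1{1+\kappa}}
\]
is non-negative on $X_N$. We apply Ekeland's variational principle to it, starting from a minimizing sequence for $c_N$. This gives a bounded sequence $(w_\alpha)$ in $X_N$ with $\norm{w_\alpha}_{L^{p^\ast}}\to1$ and
\[
E'(w_\alpha)-\Lambda f(w_\alpha)\to0\quad\text{in the dual of }X_N,\qquad\Lambda:=\frac{c_Np^\ast}{1+\kappa}.
\]
Then $v_\alpha:=S_{1/\Lambda}w_\alpha$ satisfies $\phi'(v_\alpha)\to0$ in the dual of $X_N$.

The Haar average $\Pi h:=\int_{\Gamma_N}\operatorname{sgn}(g)\,h\circ g\dd g$ is a bounded projection of $\D(\RR^n)$ onto $X_N$. By the invariance of $L$, we have $\inner{\phi'(v_\alpha),h}=\inner{\phi'(v_\alpha),\Pi h}$. Thus $\phi'(v_\alpha)\to0$ in the dual of $\D(\RR^n)$.\\

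\noindent\textbf{Step 2}. The rescalings $\tau_\mu$ and the translations in $x''$ preserve $X_N$. By Lemma \ref{lem:concentration}, we may therefore assume that $\int_{Q_\alpha}\abs{v_\alpha}\ge c$, where $Q_\alpha$ is a unit cube centered at a point $(\zeta_\alpha,0)$ with $\zeta_\alpha\in\CC^2$.

The sequence $(\zeta_\alpha)$ is bounded. Otherwise, the maps $(z_1,z_2)\mapsto(e^{i\theta}z_1,e^{i\theta}z_2)$ would produce an unbounded number of disjoint copies of $Q_\alpha$. On each copy, the integral of $\abs{v_\alpha}^{p^\ast}$ is at least $c^{p^\ast}$, which contradicts boundedness in $L^{p^\ast}$.

By Rellich's theorem, a subsequence of $(v_\alpha)$ has a non-zero weak limit $u=u_N\in X_N$. By Lemma \ref{lem:gradients}, $u$ solves \eqref{eq:A} in $\RR^n$.\\

\noindent\textbf{Step 3}. We record a Hardy-type inequality on $X_N$. Let $w\in X_N$, and let $\theta$ denote the argument of $z_1$. On almost every circle on which only $\theta$ varies, we have $w(\theta+\pi/N)=-w(\theta)$. Hence
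\[
2\abs{w(\theta)}\le\int_\theta^{\theta+\pi/N}\abs{\partial_\theta w},\qquad\text{and so}\qquad\int_0^{2\pi}\abs{w}^p\dd\theta\le\Big(\frac{\pi}{2N}\Big)^p\int_0^{2\pi}\abs{\partial_\theta w}^p\dd\theta.
\]
Since $\abs{\partial_\theta w}^p\le C\abs{z_1}^pL(\nabla w)$, we obtain
\begin{equation}\label{eq:Hardy}
\int_F\abs{w}^p\dd x\le C\Big(\frac RN\Big)^p\int_FL(\nabla w)\dd x
\end{equation}
for every measurable set $F\subseteq\set{\abs{z_1}\le R}$ that is invariant under the rotations of $z_1$. The constant depends only on $L$.\\

\noindent\textbf{Step 4}. Given $\sigma>p$, we claim that for every sufficiently large $N$,
\begin{equation}\label{eq:decay}
e(R):=\int_{\set{\abs{z_1}>R}}L(\nabla u)\dd x\le C_uR^{-\sigma}\qquad\text{for all }R\ge1,
\end{equation}
where $C_u$ may depend on $u$.

Let $\eta_R(z_1)$ be a cutoff function with values in $[0,1]$ and $\abs{\nabla\eta_R}\le2/R$, equal to $0$ for $\abs{z_1}\le R$ and to $1$ for $\abs{z_1}\ge2R$. By \eqref{eq:Hardy}, we have $\eta_Ru\in\D(\RR^n)$ and $E(\eta_Ru)\le Ce(R)$. Thus, by \eqref{eq:Sobolev},
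\[
\int_{\set{\abs{z_1}>2R}}\abs{u}^{p^\ast}\dd x\le Ce(R)^{1+\kappa}.
\]
Now test the equation with $\eta_{2R}u$. Using \eqref{eq:structure}, H\"older's inequality and \eqref{eq:Hardy}, we get
\begin{align*}
e(4R)&\le Ce(R)^{1+\kappa}+\frac CR\,e(R)^{1/p'}\Big(\int_{\set{2R<\abs{z_1}<4R}}\abs{u}^p\dd x\Big)^{1/p}\\
&\le C_0\Big(e(R)^\kappa+\frac1N\Big)e(R),
\end{align*}
where $C_0$ depends only on $L$. Take $N\ge2C_04^\sigma$. Since $e(R)\to0$, we have $e(4R)\le4^{-\sigma}e(R)$ for all large $R$. This proves \eqref{eq:decay}.\\

\noindent\textbf{Step 5}. In this step and the next, constants may depend on $u$. Let
\[
h(t):=\int_{\set{x_n>t}}L(\nabla u)\dd x,
\]
and consider only $t$ so large that $h(t)\le1$. Applying \eqref{eq:Sobolev} to the even reflection of $u\vert_{\set{x_n>t}}$ across $\set{x_n=t}$ gives
\begin{equation}\label{eq:tail}
\int_{\set{x_n>t}}\abs{u}^{p^\ast}\dd x\le Ch(t)^{1+\kappa}.
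\end{equation}
We claim that, if $\sigma$ is large enough in terms of the exponents, there is $\beta\in(0,\kappa]$ such that
\begin{equation}\label{eq:superlinear}
\int_{\set{x_n>t}}\abs{u}^r\dd x\le Ch(t)^{1+\beta}.
\end{equation}
If $r\ge p^\ast$ or $h(t)=0$, this follows from \eqref{eq:tail} and Lemma \ref{lem:bounded}.

Otherwise, write $r=(1-\vartheta)p+\vartheta p^\ast$ with $0<\vartheta<1$. It is here that we use $r>p$. Apply \eqref{eq:Hardy} to the set $\set{x_n>t,\ \abs{z_1}\le R}$ and to the dyadic shells that make up $\set{\abs{z_1}>R}$. By \eqref{eq:decay}, for every $R\ge1$,
\[
\int_{\set{x_n>t}}\abs{u}^p\dd x\le CR^ph(t)+C\sum_{j\ge0}(2^jR)^pe(2^jR)\le C\big(R^ph(t)+R^{p-\sigma}\big).
\]
With $R=h(t)^{-1/\sigma}$, the right-hand side is at most $Ch(t)^{1-p/\sigma}$. Interpolating this bound with \eqref{eq:tail} gives \eqref{eq:superlinear} with
\[
\beta=\vartheta\kappa-(1-\vartheta)\frac p\sigma,
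\]
which is positive for large $\sigma$.\\

\noindent\textbf{Step 6}. For $0<s\le1$, let $\eta(x_n)$ be equal to $0$ for $x_n\le t$, equal to $1$ for $x_n\ge t+s$, and affine in between. By \eqref{eq:superlinear}, we have $\eta u\in\D(\RR^n)$. Testing the equation with $\eta u$, and using \eqref{eq:tail} and \eqref{eq:superlinear}, we find
\[
h(t+s)\le Ch(t)^{1+\kappa}+\frac Cs\,h(t)^{1/r'}h(t)^{(1+\beta)/r}\le\frac Cs\,h(t)^{1+\beta/r}.
\]
So the numbers $Y_j:=h(t_0+1-2^{-j})$ satisfy $Y_{j+1}\le C2^jY_j^{1+\beta/r}$, with $C$ independent of $t_0$. For large $t_0$, the number $Y_0$ is small, and hence $Y_j\to0$. Thus $h(t_0+1)=0$, and $u$ vanishes on $\set{x_n>t_0+1}$ by \eqref{eq:tail}.

The same argument applies to the sets $\set{x_n<-t}$. Therefore $u$ is supported in a slab. After a translation in $x_n$, it vanishes on $\set{x_n<1}$. It then belongs to $\D(\HH)$ and solves \eqref{eq:B}.\\

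\noindent\textbf{Step 7}. It remains to show that $E(u_N)\to\infty$. Suppose instead that $E(u_N)$ stays bounded along a sequence $N\to\infty$, where $u_N\in X_N$ is the solution before translation. By \eqref{eq:gap} and Lemma \ref{lem:concentration}, there are $\mu_N>0$ and unit cubes $Q_N$ with $\int_{Q_N}\abs{\tau_{\mu_N}u_N}\ge c$. As in Step 2, these cubes lie in $\set{\abs{z_1}\le R}$ for a fixed $R$. But then \eqref{eq:Hardy} gives
\[
c^p\le\int_{\set{\abs{z_1}\le R}}\abs{\tau_{\mu_N}u_N}^p\dd x\le C\Big(\frac RN\Big)^pE(u_N)\to0,
\]
a contradiction. \qed

\begin{rem}
These solutions do arise as boundary bubbles. Take $L$ as in Corollary \ref{cor:threshold} with $p<r<p^\ast$. Let $\Om$ be a bounded $C^1$ domain, and let $x_0\in\partial\Om$ be a point where the inner normal has positive last component. Since $\gamma_i>\gamma_n>0$ for $i<n$, the domains $\delta_\mu(\Om-x_0)$ converge to $\HH$ as $\mu\to\infty$. Choose $\psi_\alpha\in C_c^\infty(\HH)$ converging to a solution from Theorem \ref{thm:existence}. If $\mu_\alpha\to\infty$ fast enough, the functions $(\tau_{\mu_\alpha}\psi_\alpha)(\cdot-x_0)$ belong to $\D(\Om)$ and form a Palais-Smale sequence concentrating at $x_0$.
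\end{rem}

\end{document}
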